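\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{definition}[Thm]{Definition}
\newcommand{\ok}{\rule{4pt}{6pt}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ind}{1\!\!1}

\begin{document}

\begin{center}\Large
Drift operator and viability under an expansion of information flow: the model-free case
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}Abstract\end{center}
{\itshape
We determine the expansions of information flow which preserve semimartingales under every probability, and those which preserve viability under every probability. Both answers are read on one graph, which joins two scenarios when the insider tells them apart strictly before the public does. Hypothesis $(H')$ holds in all models if and only if the scenario space is a countable union of Borel sets on which the binary trees of this graph have bounded depth. Viability holds in all models if and only if the same is true with cliques of bounded size. Over the probabilities absolutely continuous with respect to a given one, the largest norm of the drift operator has the exact order of the square root of the depth.
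}

\section{Introduction}

An insider may know a rating, a default time or the date of a maximum. Such information is described scenario by scenario, by a pair of filtrations $\FF\subset\GG$. The probability comes afterwards, and it is the least reliable part of the model. It is therefore natural to ask how much information a market can absorb whatever the probability is.

For a fixed probability $\PP$, much is known. Song \cite{S12} assumes Hypothesis $(H')$, a martingale representation property and a drift operator of the form $\Gamma(X)={}^\top\!\varphi\centerdot[N,X]^{\FF-p}$. He gives integrability conditions under which viability passes from $\FF$ to $\GG$. In \cite{S15} he obtains a necessary and sufficient condition, still under martingale representation. Initial and progressive enlargements are treated in \cite{Jac,J,AFK,ACDJ}. These criteria bear on objects computed under $\PP$: conditional densities, Az\'ema supermartingales, or $\Gamma$ itself.

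Two classical theorems stand apart, because they ask nothing of the probability. Hypothesis $(H')$ holds when a countable partition is revealed (Jacod and Meyer \cite{Me}), and when an honest time is made a stopping time (Barlow \cite{Ba}, Jeulin and Yor \cite{JY}). Thin times \cite{ACJ} and jumping filtrations \cite{JS} give further cases. Pricing by an insider without a reference probability is studied in \cite{AL,AHO}. To our knowledge, the expansions for which such probability-free theorems hold have not been identified.

We identify them, for all countably generated filtrations on a standard Borel space. Call two scenarios a \emph{leak} if $\GG$ separates them strictly before $\FF$ does. The \emph{width} $w$ of a set is the largest size of a clique of leaks in it. Its \emph{depth} $d$ is the largest depth of a clique which the public sees as a complete binary tree. Thus $d$ counts the successive fair coin tosses that can be announced to the insider in advance. Theorem \ref{main} gives three equivalences, the conditions being required on every finite horizon.

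\begin{center}
\begin{tabular}{l|l}
under every probability & condition on the scenario space\\ \hline
immersion & no leak\\
viability & countable union of Borel sets of finite width\\
Hypothesis $(H')$ & countable union of Borel sets of finite depth
\end{tabular}
\end{center}

The same two numbers govern the models dominated by a single probability, such as Wiener measure. By Theorem \ref{quant}, the worst drift operator among these models has norm of order $\sqrt d$, and the best expected wealth of the insider lies between $w$ and $w^2$. We also obtain converses to the two classical theorems (Corollary \ref{converse}). A random variable which preserves semimartingales under all probabilities is discrete in any Brownian model. A random time with this property is, in such a model, pieced together from countably many honest times.

The depth is a relative of Littlestone's dimension in online learning \cite{Li}. Our bound on the drift adapts the construction of experts in \cite{BPS}. Sharp square root bounds for that dimension are proved in \cite{Al}, and infinite trees appear in \cite{Bo}. The necessity proof uses large families of finite configurations, as do the proofs by Miller and by Bernshteyn of the dichotomy of \cite{KST} (see \cite{Mi}). The new difficulty is that every scenario of a configuration has to be split, while the martingale identities already obtained remain exact.

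Section 2 fixes the vocabulary and Section 3 states the results. Section 4 proves the quantitative bounds, which give the sufficiency of our conditions. Section 5 constructs a bad probability whenever they fail.

A word on the scope. No representation property and no form of $\Gamma$ is assumed. In return, the main theorem speaks of all probabilities at once. It does not decide $(H')$ for one given model, and the bad probability may be singular with respect to the model one has in mind.

\section{Vocabulary}

\textbf{The filtrations}

Let $(\Omega,\mathcal A)$ be a standard Borel space. Let $\F^\circ_q\subset\G^\circ_q$, for rational $q\ge0$, be two increasing families of countably generated sub-$\sigma$-algebras of $\mathcal A$. This covers the natural filtrations of c\`adl\`ag processes and their enlargements by random variables, random times or other c\`adl\`ag processes. For $t>0$ put $\F^\circ_{t-}=\bigvee_{q<t}\F^\circ_q$, and define $\G^\circ_{t-}$ likewise. The \emph{atoms} of a $\sigma$-algebra are the classes of points that it does not separate.

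Given a probability $\PP$ on $\mathcal A$, we write $\FF=(\F_t)$ and $\GG=(\G_t)$ for the usual augmentations. Up to null sets, $\F_{t-}=\F^\circ_{t-}$ and $\G_{t-}=\G^\circ_{t-}$. The horizon $T$ is always a positive integer.

\medskip\noindent\textbf{The drift operator}

Hypothesis $(H')$ holds under $\PP$ if every $\FF$ semimartingale is a $\GG$ semimartingale. A square integrable $\FF$ martingale $M$ is then special in $\GG$, and $\Gamma(M)$ denotes its predictable part of finite variation. With or without $(H')$, put
\[
\gamma_T(\PP)=\sup\ \EE\sum_k\big|\EE[M_{t_{k+1}}-M_{t_k}|\G_{t_k}]\big|,
\]
over all $0\le t_0<\dots<t_p<T$ and all $\FF$ martingales with $\EE M_T^2\le1$. Under $(H')$ this is the norm $\sup\EE\int_{[0,T)}|d\Gamma(M)|$ of the drift operator. If $\gamma_T(\PP)<\infty$, square integrable $\FF$ martingales are $\GG$ quasimartingales, so $(H')$ holds on $[0,t]$ for $t<T$.

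The semimartingale property is preserved by absolutely continuous changes of probability and by countable mixtures of probabilities \cite[Chapter II, Theorems 2 and 3]{Pr}.

\medskip\noindent\textbf{Analytic sets and elementary functions}

Analytic sets are universally measurable. They are stable under countable unions and intersections, and under Borel images and inverse images. Two disjoint analytic sets are separated by a Borel set. See \cite{Ke}.

Fix a countable algebra $\mathcal R\subset\mathcal A$ containing generators of every $\F^\circ_q$ and $\G^\circ_q$. A function is \emph{elementary} if it is a finite rational combination of indicators of sets of $\mathcal R$. We give $\Omega$ a complete separable metric which generates $\mathcal A$ and makes these functions continuous \cite[13.1 and 13.3]{Ke}.

\section{Leaks and viability}

\subsection{Basic definitions}

Let $f(\omega,\omega')\in[0,\infty]$ be the infimum of the $q$ such that $\F^\circ_q$ separates $\omega$ from $\omega'$. Define $g$ in the same way from $\G^\circ_q$. These functions are Borel, and $g\le f$. The atoms of $\F^\circ_{t-}$ are the classes of the relation $f\ge t$. We constantly use the ultrametric rule
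\begin{equation}\label{ultra}
f(\omega,\omega'')\ge f(\omega,\omega')\wedge f(\omega',\omega''),
\end{equation}
in which equality holds when the two terms on the right differ. The same is true of $g$.

\begin{definition}
A leak before $T$ is a pair with $g(\omega,\omega')<f(\omega,\omega')<T$. A clique is a finite set in which any two distinct points form such a leak. A tree of depth $n$ is a clique $(\omega_x)_{x\in\{0,1\}^n}$ such that
\[
f(\omega_x,\omega_y)=t_{x\wedge y}\qquad(x\ne y).
\]
Here $x\wedge y$ is the longest common prefix, and $t_u<t_v$ whenever the word $v$ strictly extends $u$.

The width $w_T(A)$ of $A\subset\Omega$ is the supremum of the sizes of its cliques. The depth $d_T(A)$ is the supremum of the depths of its trees, with $d_T(\emptyset)=-1$. We write $w_T(\PP)$ and $d_T(\PP)$ for their minima over the Borel sets of $\PP$-probability one.
\end{definition}

A nonempty set satisfies $2^{d_T}\le w_T$.

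A \emph{fund} is a strictly positive $(\PP,\FF)$ local martingale starting from $1$. If a public market has a local martingale deflator $Y$, then $YV$ is a fund for every strictly positive wealth process $V$ with $V_0=1$, leveraged or not.

\begin{definition}
Let $\W_T(\PP)$ be the set of the random variables
\[
W=\prod_{k<p}\ \sum_{i}\theta_{k,i}\,X^i_{t_{k+1}}/X^i_{t_k},\qquad 0\le t_0<\dots<t_p<T,
\]
where the $X^i$ are finitely many funds and $(\theta_{k,i})_i$ is a $\G_{t_k}$-measurable probability vector. The expansion is viable under $\PP$ if $\W_T(\PP)$ is bounded in probability for every $T$.
\end{definition}

This is the condition \texttt{NUPBR} for an insider who moves capital among the public strategies of limited liability. The set $\W_T(\PP)$ is convex: pass to a common subdivision, and average the weights in proportion to current wealth. For continuous prices, the restriction to funds costs nothing (Corollary \ref{cont}). With jumps, some restriction is unavoidable, by the last assertion below.

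\subsection{The main theorem}

\begin{Thm}\label{main}
\begin{enumerate}
\item Hypothesis $(H')$ holds under every probability if and only if, for every $T$, $\Omega$ is a countable union of Borel sets $A_i$ with $d_T(A_i)<\infty$.
\item The expansion is viable under every probability if and only if, for every $T$, $\Omega$ is a countable union of Borel sets $A_i$ with $w_T(A_i)<\infty$. There is then a Borel function $\eta_T>0$ such that
\[
\EE_\PP[\eta_TW]\le1\quad\mbox{for every $\PP$ and every $W\in\W_T(\PP)$.}
\]
\item The $\FF$ martingales are $\GG$ martingales under every probability if and only if there is no leak. If there is a leak, then under some probability a bounded $\FF$ martingale admits an arbitrage of the first kind in $\GG$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{quant}
There is a universal constant $C$ such that, for every $\PP$ and $T$,
\[
\sqrt{d_T(\PP)}\le\sup_{\QQ\ll\PP}\gamma_T(\QQ)\le C\sqrt{d_T(\PP)},
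\]
\[
w_T(\PP)\le\sup_{\QQ\ll\PP}\ \sup_{W\in\W_T(\QQ)}\EE_\QQ W\le w_T(\PP)^2 .
\]
\end{Thm}

\begin{Cor}\label{cont}
Suppose the width condition of Theorem \ref{main}. Under any probability, every continuous price process with a local martingale deflator in $\FF$ is a semimartingale satisfying \texttt{NUPBR} in $\GG$ on finite horizons.
\end{Cor}

\begin{Cor}\label{converse}
Suppose that $(H')$ holds under every probability. Let $\PP$ be a probability under which some continuous $\FF$ local martingale has a strictly increasing bracket.
\begin{enumerate}
\item If $\G^\circ_q=\F^\circ_q\vee\sigma(\xi)$ for a real random variable $\xi$, the conditional law of $\xi$ given $\F_0$ is almost surely discrete.
\item If $\G^\circ_q=\F^\circ_q\vee\sigma(\tau\wedge q)$ for a random time $\tau$, there are honest times (ends of $\FF$ optional sets) $\tau_1,\tau_2,\dots$ such that $\PP(\exists i:\tau=\tau_i)=1$.
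\end{enumerate}
\end{Cor}

\subsection{Examples}

\emph{Countable partitions.} No cell contains a leak. This gives the theorem of Jacod and Meyer, together with viability.

\emph{Honest times.} Let $\tau$ be honest on every scenario, meaning that $\tau(\omega)=\tau(\omega')$ whenever both are smaller than $f(\omega,\omega')$. In a leak of the progressive enlargement, exactly one of the two points has $\tau<f$. In a tree of depth $2$, both points on one side of the root would therefore have $\tau<t_\emptyset$, and they could not form a leak. So $d_T(\Omega)\le1$, which gives the theorem of Barlow, Jeulin and Yor. Viability can fail \cite{FJS}.

\emph{Counting processes.} Let $\FF$ be generated by a nonexplosive counting process $N$. At each node of a tree, one side jumps. Hence $d_T(\{N_T\le k\})\le k$ for any $\GG$, in agreement with \cite{JS}.

\emph{Two sheets.} On $\Omega=\{-1,1\}^{\{1,2,\dots\}}$, reveal at time $1/n$ the product $\omega_n\omega_{n+1}$ to the public and $\omega_n$ to the insider. The points of a leak are eventually opposite, so $w_T(\Omega)=2$. A nonmeager Borel set is comeager in a cylinder. It therefore contains, for a large $k$, two points which differ exactly at the coordinates $n>k$, and these form a leak. By Baire's theorem, this viable expansion cannot be reduced to countably many Borel sets without leaks. Compare the quasi-transversals of \cite{RM}.

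\section{The size of the drift and of the wealth}

\subsection{Reduction to grids and to finite spaces}

A \emph{grid} is a sequence of rationals $0<q_0<\dots<q_p\le T$. Write $\F_{[k]}=\F^\circ_{q_k-}$ and $\G_{[k]}=\G^\circ_{q_k-}$. A \emph{grid martingale} is an $(\F_{[k]})$ martingale, and $\Delta_kM=M_{k+1}-M_k$. A \emph{strategy} is a sequence of $\G_{[k]}$-measurable functions with $|H_k|\le1$. It is \emph{public} if each $H_k$ is $\F_{[k]}$-measurable. Its gain is $H\centerdot M=\sum_{k<p}H_k\Delta_kM$.

A \emph{grid wealth} is a product $\prod_{k<p}\sum_i\theta_{k,i}R_{k,i}$ of finite sums. Here $\theta_k$ is a $\G_{[k]}$-measurable probability vector, and $R_{k,i}\ge0$ is $\F_{[k+1]}$-measurable with $\EE[R_{k,i}|\F_{[k]}]=1$.

\begin{Lemma}\label{grid}
$\gamma_T(\PP)$ is the supremum of $\EE[H\centerdot M]$ over the grids, the strategies and the grid martingales with $\EE M_p^2\le1$. Every element of $\W_T(\PP)$ is dominated by the lower limit of a sequence of grid wealths. Every grid wealth is a limit in probability of elements of $\W_T(\PP)$.
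\end{Lemma}

\textbf{Proof.} Given a subdivision, let $q_k$ decrease strictly to $t_k$. Then $\G_{t_k}\subset\G_{q_k-}$, $M_{q_k-}\to M_{t_k}$ in $L^2$, and $X^i_{q_k-}\to X^i_{t_k}$. The ratio $X^i_{q_{k+1}-}/X^i_{q_k-}$ has conditional mean at most one, and we add the deficit to it.

Given a grid, let $t_k$ increase strictly to $q_k$. Replace $H_k$ and $\theta_k$ by their conditional expectations given $\G_{t_k}$. Use the martingale $\EE[M_p|\F_t]$ and the funds $\EE[\varepsilon+(1-\varepsilon)R_{k,i}|\F_t]$, with $\varepsilon\downarrow0$. Martingale convergence concludes. \ok

\medskip
The next lemma is a variant of the martingale Tchakaloff theorem of \cite{BN}.

\begin{Lemma}\label{finite}
Let $A$ be Borel with $\PP(A)=1$. Let $U$ be an integrable random vector and $U_k$ a version of $\EE[U|\F_{[k]}]$. There is a finitely supported probability $\PP'$ on $A$ such that $\EE'U=\EE U$ and $\EE'[U|\F_{[k]}]=U_k$ for $0\le k\le p$.
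\end{Lemma}

\textbf{Proof.} Let $\F_{[-1]}$ be trivial, $U_{-1}=\EE U$ and $U_{p+1}=U$. Let $\PP_k(\omega,\cdot)$ be a regular conditional probability given $\F_{[k]}$. Remove countably many null sets from $A$. We may then suppose, for every $\omega\in A$ and $-1\le k\le p$, that $\PP_k(\omega,\cdot)$ integrates $U_{k+1}$ to $U_k(\omega)$, and that it is carried by the intersection of $A$ with the $\F_{[k]}$-atom of $\omega$.

The mean of a random vector is a finite convex combination of its values on any set of full measure (Richter's theorem, see \cite{BT}). So each $\PP_k(\omega,\cdot)$ can be replaced by a finitely supported probability with the same properties. Starting from a point $\omega_{-1}\in A$, draw $\omega_0,\dots,\omega_{p+1}$ with these kernels. Then $U_k(\omega_k)=U_k(\omega_{p+1})$ is a martingale for this chain, and $\omega_k$ determines the $\F_{[k]}$-atom of $\omega_{p+1}$. Take for $\PP'$ the law of $\omega_{p+1}$. \ok

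\subsection{The bound on the wealth}

\begin{Lemma}\label{wealth}
For every $\PP$, every Borel set $A$ and every $W\in\W_T(\PP)$, we have $\EE[W\ind_A]\le w_T(A)^2$.
\end{Lemma}

\textbf{Proof.} By Fatou's lemma and the two preceding lemmas, we may suppose that $W$ is a grid wealth, that $\Omega$ is finite and that $\PP$ charges every point. Let $W^{(k)}$ be the product of the factors of index at least $k$. For a subset $S$ of an $\F_{[k]}$-atom $v$, put
\[
\Psi_k(S)=\sum_c\PP(c|v)\max_{S\cap c}W^{(k)},
\]
where $c$ runs over the $\F_{[p]}$-atoms meeting $S$. This is subadditive in $S$. Each term is at most $1$, because $R_{l,i}\le1/\PP(v''|v')$ on an $\F_{[l+1]}$-atom $v''$ contained in the $\F_{[l]}$-atom $v'$.

We prove $\Psi_k(S)\le w^2$, where $w=w_T(S)$, by backward induction. The case $k=p$ is clear, and the case $k=0$ gives the lemma. If $S$ lies in one $\G_{[k]}$-atom, $\theta_k$ is constant on $S$. Then $\Psi_k(S)$ is a convex combination of the $\Psi_{k+1}(S\cap v')$ over the $\F_{[k+1]}$-atoms $v'\subset v$, and the bound follows.

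Otherwise let $S_1,\dots,S_m$, $m\ge2$, be the nonempty traces of the $\G_{[k]}$-atoms on $S$. Write $[K]$ for the union of the $\F_{[p]}$-atoms meeting $K$. Choose successively a largest clique $K_i$ in $S_i\setminus[K_1\cup\dots\cup K_{i-1}]$. Points of different $K_i$ satisfy $g<q_k\le f<q_p$. So $K=\bigcup K_i$ is a clique, and $|K|\le w$. The numbers $w_i=w_T(S_i\setminus[K])\le|K_i|$ have sum at most $w$.

Suppose that $w_i=w$ for some $i$, and take $l\ne i$. Then $K_l=\emptyset$, so $S_l\subset[K]$. A point of $S_l$ would extend any clique of $S_i\setminus[K]$, which is impossible. Hence all $w_i\le w-1$, and
\[
\Psi_k(S)\le|K|+\sum_iw_i^2\le w+(w-1)w=w^2.\quad\ok
\]

If $w_T(\PP)=1$, the lemma gives $\EE[\ind_BX_t/X_s+\ind_{B^c}]\le1$ for every fund $X$, $s<t<T$ and $B\in\G_s$. Take $X=1\pm\varepsilon(M-M_0)$ with $M$ a bounded martingale. We see that $M$ is a $\GG$ martingale on $[0,T)$. Thus
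\begin{equation}\label{zero}
d_T(\PP)=0\ \Longrightarrow\ \gamma_T(\PP)=0 .
\end{equation}

\subsection{Tracking the insider}

In this subsection $\Omega$ is finite, $d=d_T(\Omega)$ and $L=2d+1$. Fix a grid, a grid martingale $M$ and a strategy $H$. Fix also nonnegative integer valued functions $b_0\le\dots\le b_{p-1}$, with $b_k$ measurable for $\F_{[k]}$. The steps $k$ with a common value of $b_k$ form a \emph{block}.

\begin{Lemma}\label{track}
There are public strategies $h^\alpha$, indexed by $\alpha\in\{0,1,2,3\}^{\mathbb N}$, with the following property. For every $\omega$ there is an $\alpha$ with at most $L$ nonzero terms, all of index at most $b_{p-1}(\omega)$, such that at $\omega$
\[
H_k\Delta_kM\le h^\alpha_k\Delta_kM\quad\mbox{whenever }\alpha_{b_k}=0 .
\]
\end{Lemma}

\textbf{Proof.} Call \emph{public atom} an atom of any $\F_{[l]}$. Let $S\neq\emptyset$ have depth $e$. Its \emph{rank} $\rho(S)$ is $2e+1$ if there are two disjoint public atoms $c,c'$ with $d_T(S\cap c)=d_T(S\cap c')=e$. Otherwise it is $2e$. Put $\rho(\emptyset)=-1$. The rank is increasing in $S$ and at most $L$.

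\emph{Claim.} Let $S\ne\emptyset$ lie in an $\F_{[k]}$-atom and have odd rank. If $S_1,S_2\subset S$ meet no common $\G_{[k]}$-atom, one of them has smaller rank than $S$.

Suppose not, and let $c_i,c_i'$ be the two atoms given by the rank of $S_i$. Public atoms are nested or disjoint, so one which meets both $c_1$ and $c_1'$ contains both. The disjoint atoms $c_2,c_2'$ cannot both do this. After renaming, $c_1\cap c_2=\emptyset$. Take trees of depth $e$ in $S_1\cap c_1$ and in $S_2\cap c_2$. By (\ref{ultra}), $f$ has a constant value $t$ between these trees, and $t$ is smaller than their node times. Also $g<q_k\le t$ between them. Their union is a tree of depth $e+1$ in $S$. This contradiction proves the claim.

For $S$ in an $\F_{[k]}$-atom we define a \emph{bet} and three \emph{parts} at time $k$.

If $S\ne\emptyset$ has odd rank, at most one $\G_{[k]}$-atom $u$ has $\rho(S\cap u)=\rho(S)$. The bet is the value of $H_k$ on $u$. List the traces $u_1,u_2,\dots$ of the $\G_{[k]}$-atoms on $S$, and let $i$ be the first index with $\rho(u_1\cup\dots\cup u_i)=\rho(S)$. The parts are $\bigcup_{l<i}u_l$, $u_i$ and $\bigcup_{l>i}u_l$. The first and the third have smaller rank than $S$.

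If $S$ has even rank, at most one $\F_{[k+1]}$-atom $c$ has $\rho(S\cap c)=\rho(S)$. The bet is the sign of $\Delta_kM$ on $c$, and the three parts equal $S$.

The bet is $0$ if $S$ is empty or the required atom does not exist. The parts of $\emptyset$ are empty.

The strategy $h^\alpha$ plays at step $k$ the bet of a set $S_k$. The set $S_0$ is the observed $\F_{[0]}$-atom. To get $S_{k+1}$, intersect $S_k$ with the observed $\F_{[k+1]}$-atom. If $k$ ends a block and $\alpha_{b_k}\ne0$, pass then to part number $\alpha_{b_k}$ at time $k+1$. This strategy is public.

Fix $\omega$, and call $k$ a \emph{mistake} if $h^\alpha_k\Delta_kM<H_k\Delta_kM$ at $\omega$. Choose $\alpha$ block after block. Its term is the number of a part containing $\omega$ if the block has a mistake. All other terms are $0$. Then $\omega\in S_k$ for all $k$. It remains to see that the rank drops at each block with a mistake.

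Let $k$ be a mistake and let $S'$ be the part chosen at the end of its block. Suppose $\rho(S')=\rho(S_k)$. If this rank is even, the $\F_{[k+1]}$-atom of $\omega$, which contains $S'$, is the atom $c$ of the bet. If it is odd, $S'$ is a middle part, so the $\G_{[k]}$-atom of $\omega$ contains $S'$ and is the atom $u$ of the bet. In neither case is $k$ a mistake. \ok

\subsection{The bound on the drift}

\begin{Lemma}\label{drift}
For every $\PP$, we have $\gamma_T(\PP)\le C\sqrt{d_T(\PP)}$.
\end{Lemma}

\textbf{Proof.} By (\ref{zero}) and Lemmas \ref{grid} and \ref{finite}, we may work on a grid and on a finite space of depth at most $d$, where $1\le d=d_T(\PP)<\infty$. Put $L=2d+1$. For a grid martingale let
\[
V_k(M)=\sum_{l<k}\Big((\Delta_lM)^2+\EE[(\Delta_lM)^2|\F_{[l]}]\Big).
\]
The inequality $e^{y-y^2/2}\le1+y+y^2/2$ gives $\EE\exp(\lambda\,h\centerdot M-\lambda^2V_p(M)/2)\le1$ for a public strategy $h$, as in \cite{BeT}. Hence
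\begin{equation}\label{expo}
\PP(h\centerdot M>y,\ V_p(M)\le v)\le e^{-y^2/2v}\qquad(y,v>0).
\end{equation}
Let $\phi(x)$ be the supremum of $\PP(H\centerdot M>x,\ V_p(M)\le1)$ over all strategies and grid martingales on this space. It vanishes for $x\ge\sqrt p$. Put $\delta=(216L)^{-1/2}$ and $N=648L+1$. We show that
\begin{equation}\label{rec}
\phi(x)\le4^N\big(e^{-x^2/54}+\phi(2x)\big)\qquad(x\ge3/\delta).
\end{equation}

Let $M'$ be the martingale whose increments are the $\Delta_kM\,\ind_{\{|\Delta_kM|\le\delta\}}$ minus their conditional means. Then
\[
\sum_k|\Delta_kM-\Delta_kM'|\le V_p(M)/\delta,\qquad V_p(M')\le3V_p(M),
\]
and the increments of $V(M')$ are at most $5\delta^2$. Take $b_k=\lfloor V_k(M')/\delta^2\rfloor$. Each block contributes at most $6\delta^2$ to $V_p(M')$, and $b_{p-1}<N$ on $\{V_p(M)\le1\}$.

Apply Lemma \ref{track} to $M'$. Let $M^\alpha$ have increments $\ind_{\{\alpha_{b_k}\ne0\}}\Delta_kM'$, and let $\bar h^\alpha_k=\ind_{\{\alpha_{b_k}=0\}}h^\alpha_k$. At each point of $\{V_p(M)\le1\}$, one of the $4^N$ sequences $\alpha$ supported by $\{0,\dots,N-1\}$ satisfies
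\[
H\centerdot M\le1/\delta+\bar h^\alpha\centerdot M'+H\centerdot M^\alpha,\qquad V_p(M^\alpha)\le6L\delta^2=1/36 .
\]
If $H\centerdot M>x$, one of the last two gains exceeds $x/3$. Use (\ref{expo}) for the first, and the definition of $\phi$ with $6M^\alpha$ for the second. This proves (\ref{rec}).

Let $x_0^2=108N\log4$, so that $x_0\ge3/\delta$. For $x\ge x_0$, iteration gives
\[
\phi(x)\le\sum_{i\ge0}4^{N(i+1)}e^{-4^ix^2/54}\le\sum_{i\ge0}e^{-4^ix^2/108}\le2e^{-x^2/108}.
\]
If $\EE V_p(M)\le1$ and $u\ge1$, we obtain by scaling
\[
\PP(H\centerdot M>x_0u)\le\PP(V_p(M)>u^{3/2})+\phi(x_0u^{1/4})\le u^{-3/2}+2e^{-\sqrt u}.
\]
Therefore $\EE[H\centerdot M]\le7x_0$. Since $\EE V_p(M)\le2\EE M_p^2$ and $x_0=O(\sqrt d)$, the lemma follows. \ok

\subsection{The lower bounds}

\begin{Lemma}\label{foresight}
Let $\PP$ have finite support and rational weights, and let $K$ be a clique in its support. Take a grid with $q_p=T$ which meets $(s,s']$ whenever $s<s'$ are values of $f$ or $g$ on pairs of distinct points of $K$.
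\begin{enumerate}
\item For every grid martingale $M$, some strategy has $H\centerdot M=\sum_k|\Delta_kM|$ on $K$.
\item Some grid wealth satisfies $W(\omega)\ge\PP(K)/\PP(c(\omega))$ on $K$, where $c(\omega)$ is the $\F^\circ_{T-}$-atom of $\omega$.
\end{enumerate}
The functions $H_k,\theta_{k,i},R_{k,i}$ can be taken elementary.
\end{Lemma}

\textbf{Proof.} Two distinct points of $K$ satisfy $g<q_l\le f$ for some $l$. So $K$ lies in one $\F_{[0]}$-atom $v_0$, and the points of $K$ in a given $\G_{[k]}$-atom lie in one $\F_{[k+1]}$-atom $c$. On that $\G_{[k]}$-atom, let $H_k$ be the sign of $\Delta_kM$ on $c$.

For the wealth, let $v\supset c$ be the $\F_{[k]}$-atom, and put all the weight on $R=\ind_c/\PP(c|v)+\ind_{\Omega\setminus v}$. On $K$ the product telescopes to $\PP(v_0)/\PP(c(\omega))$.

Finitely many atoms of $\F_{[k]}$ are separated by sets of $\mathcal R\cap\F_{[k]}$, and likewise for $\G_{[k]}$. This gives elementary versions. \ok

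\begin{Lemma}\label{thick}
Every $\PP$ is carried by a Borel set $A$ with the following property. Let $\PP'$ be finitely supported on $A$, and fix a grid and a finite family of elementary functions. There is $\QQ\ll\PP$ under which this family has the same law as under $\PP'$. Moreover, for each member $U$ and each $k$, $\EE'[U|\F_{[k]}]=0$ implies $\EE_\QQ[U|\F_{[k]}]=0$.
\end{Lemma}

\textbf{Proof.} Enlarge $\mathcal R$ to a countable algebra $\mathcal R'$ stable under the maps $B\mapsto B^q=\{\PP(B|\F^\circ_{q-})>0\}$, with fixed versions. Let $A$ be the complement of the union of the null sets of $\mathcal R'$. Then $A\cap B\subset B^q$ for $B\in\mathcal R'$.

Let $\omega$ be in the support of $\PP'$. Let $B_{p+1}(\omega)$ be the set where the given functions take the same values as at $\omega$. Going backwards, let $B_k(\omega)$ be the intersection of the sets $B_{k+1}(\omega')^{q_k}$ over the points $\omega'$ of the support in the $\F_{[k]}$-atom of $\omega$. By induction $\omega\in B_k(\omega)$, and so $\PP(B_0(\omega))>0$. Define
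\[
\frac{d\QQ_\omega}{d\PP}=\frac{\ind_{B_0(\omega)}}{\PP(B_0(\omega))}\prod_{k=0}^p\frac{\ind_{B_{k+1}(\omega)}}{\PP(B_{k+1}(\omega)|\F_{[k]})} .
\]
Since $B_k(\omega)\subset B_{k+1}(\omega)^{q_k}$, the partial products form a martingale of mean one. So $\QQ_\omega$ is a probability carried by $B_{p+1}(\omega)$, and its restriction to $\F_{[k]}$ depends only on the $\F_{[k]}$-atom of $\omega$.

Take $\QQ=\sum\PP'(\{\omega\})\QQ_\omega$. For $B\in\F_{[k]}$ we have $\EE_\QQ[U\ind_B]=\sum\PP'(\{\omega\})U(\omega)\QQ_\omega(B)$. This vanishes when $\EE'[U|\F_{[k]}]=0$. \ok

\medskip\noindent
\textbf{Proof of Theorem \ref{quant}.} Depth and width can only decrease from $\PP$ to $\QQ\ll\PP$. So Lemmas \ref{wealth} and \ref{drift} give the upper bounds.

Let $A$ be given by Lemma \ref{thick}. It contains a tree of any finite depth $n\le d_T(\PP)$. Take the uniform probability on this tree and a grid as in Lemma \ref{foresight}. Then
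\begin{equation}\label{toss}
m_k(x)=\sum_{l<n}(2x_{l+1}-1)\ind_{\{t_{x_1\dots x_l}<q_k\}}
\end{equation}
defines a grid martingale, with elementary versions, such that $\EE m_p^2=n$ and $\sum|\Delta_km|=n$. Lemmas \ref{foresight}, \ref{thick} and \ref{grid} give $\QQ\ll\PP$ with $\gamma_T(\QQ)\ge\sqrt n$.

In the same way, a clique of $w$ points in $A$ gives $\QQ\ll\PP$ and a grid wealth which is at least $w$ almost surely. We conclude by Lemma \ref{grid} and Fatou's lemma. \ok

\section{The proof of the main theorem}

\subsection{A consequence of Hypothesis $(H')$}

The continuity of $\Gamma$ used here is classical (see \cite{J,S15b}).

\begin{Lemma}\label{cons}
Suppose $(H')$ under $\PP$. Let $M^i$ be $\FF$ martingales with $\sum_i\|M^i_T\|_2<\infty$, and let $H^i$ be $\GG$ predictable with $|H^i|\le1$. Then $\int_0^TH^idM^i\to0$ almost surely.
\end{Lemma}

\textbf{Proof.} The jumps of $\Gamma(M)$ are predictable projections of those of $M$. Hence, for $|H|\le1$,
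\begin{equation}\label{mp}
\Big\|\int_0^TH\,d(M-\Gamma(M))\Big\|_2\le2\|M_T\|_2 .
\end{equation}
It is thus enough to prove $\mathsf v(M^i)\to0$, where $\mathsf v(M)=\int_0^T|d\Gamma(M)|$.

For simple $H$ with $|H|\le1$, the maps $M\mapsto\int_0^TH\,dM$ are continuous from $L^2$ to $L^0$. They are pointwise bounded by $(H')$. By the Banach--Steinhaus theorem they are uniformly bounded in probability on the unit ball. Use (\ref{mp}) and approximate the sign of $d\Gamma(M)$ by simple processes. It follows that
\[
\epsilon(y)=\sup\{\PP(\mathsf v(M)>y):\|M_T\|_2\le1\}\to0\qquad(y\to\infty).
\]
Choose positive $c_i\to\infty$ with $\sum c_i\|M^i_T\|_2\le1$. Since $\mathsf v$ is a seminorm at almost every point, $\mathsf v(\sum_{i\le n}\pm c_iM^i)\ge\max_{i\le n}c_i\mathsf v(M^i)$ for at least half of the signs. So $\PP(\sup_ic_i\mathsf v(M^i)>y)\le2\epsilon(y)$, and the supremum is finite. \ok

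\subsection{Witnesses}

We fix $T$ and treat two cases together. A \emph{witness of order $n$} is a tree of depth $n$ in the \emph{tree case}, and a clique of $2^n$ points in the \emph{clique case}. It contains witnesses of all smaller orders. It is \emph{located} in an interval $I$ if $f(\omega,\omega')\in I$ for any two of its distinct points.

\begin{Lemma}\label{ramsey}
For every $n$, a witness of large enough order contains a witness of order $n$ satisfying any prescribed one of the following conditions.
\begin{enumerate}
\item[(a)] For a given equivalence relation, its points are all equivalent or pairwise inequivalent.
\item[(b)] In the tree case, for a given function $h$: either all the values of $h$ on it are smaller than all its node times, or $h(\omega)>f(\omega,\omega')$ for all its distinct points $\omega,\omega'$.
\item[(c)] It is located in a member of a given finite cover of $[0,T]$ by open intervals.
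\end{enumerate}
The order needed depends only on $n$ and, in (c), on the cover.
\end{Lemma}

\textbf{Proof.} For cliques this is Ramsey's theorem. For trees, note that the points above a node form a tree. So does any choice of one point above each node of level $n$.

(a) If a tree of depth $N$ is partitioned into sets of depths $e_1,e_2,\dots$, then $\sum(e_i+1)\ge N+1$. This follows by induction from the two halves. Each $e_i$ is at least the larger of its values in the halves, and exceeds them when they are equal and nonnegative. Now take depth $n+n2^n$. If fewer than $2^n$ classes occur above some node of level $n$, one class contains a tree of depth $n$. Otherwise choose inequivalent points above the $2^n$ nodes of level $n$, one at a time.

(b) Take depth $2n$. If $h<t_u$ on all the points above some node $u$ of level $n$, take these points. Otherwise choose above each such $u$ a point with $h\ge t_u$.

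(c) Subdivide $[0,T]$ so that each closed cell lies in a member of the cover. Apply (b) to each subdivision point, regarded as a constant function. \ok

\subsection{Marked scenarios and large families}

Let $\widehat\Omega=\Omega\times[0,T]$. The second coordinate $\sigma(a)$ of $a\in\widehat\Omega$ is its \emph{mark}. It records a time near which the scenario can be split. Functions of scenarios are extended to $\widehat\Omega$ by ignoring the marks.

Consider the products $B\times I$, with $B$ Borel and $I$ an open interval of $\mathbb R$, such that the witnesses in $B$ located in $I$ have bounded order. A subset of $\widehat\Omega$ is \emph{negligible} if it is covered by countably many such products. For a finite set $E$, an analytic set $\T\subset\widehat\Omega^E$ is \emph{large} if, for every negligible $Z$, some $a\in\T$ \emph{avoids} $Z$, that is, has no coordinate in $Z$.

\begin{Lemma}\label{large}
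\begin{enumerate}
\item If $\widehat\Omega$ is not large, $\Omega$ is a countable union of Borel sets whose witnesses have bounded order.
\item Let $\T_i\subset\widehat\Omega^{E_i}$, $i\ge1$, be analytic. If every negligible set is avoided by an element of some $\T_i$, then one $\T_i$ is large.
\item Let $\T$ be large, and let $\sigma(a_j)$ belong to an open interval $I$ for all $a\in\T$. For every negligible $Z$ and every $n$, there are $a^x\in\T$, $x\in\{0,1\}^n$, avoiding $Z$, such that $(a^x_j)_x$ is a witness located in $I$.
\end{enumerate}
\end{Lemma}

\textbf{Proof.} 1. Cover $\widehat\Omega$ by products $B_i\times I_i$ as above. By compactness, each $\omega$ lies in a finite intersection of sets $B_i$ whose intervals cover $[0,T]$. Apply Lemma \ref{ramsey}(c) to these intersections.

2. A countable union of negligible sets is negligible.

3. We may take $Z$ Borel. The elements of $\T$ avoiding $Z$ form a large set $\T_0$. Let $A$ be the analytic set of the scenarios of their $j$-th coordinates. Suppose that $A$ has no witness of order $n$ located in $I$. Then the product of $2^n$ copies of $A$ misses the Borel set of these witnesses.

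The points which complete a tuple from the other factors to such a witness form an analytic set, disjoint from the first factor. By separation, the first factor can be enlarged to a Borel set without creating a witness. Do the same with each factor in turn, and let $B\supset A$ be the intersection of the enlarged factors. Then $\widehat\Omega\cap(B\times I)$ is negligible, and no element of $\T_0$ avoids it. This is a contradiction. \ok

\medskip
By assertion 2, a large set covered by countably many Borel sets has a large intersection with one of them. We call this operation \emph{shrinking}.

\subsection{Configurations}

A \emph{configuration} consists of:
\begin{itemize}
\item two disjoint finite sets, the \emph{leaves} $\Lambda\ne\emptyset$ and the \emph{pivots} $J$;
\item a map $\kappa$ into $J$, defined on a subset of $\Lambda$ whose elements are said to be \emph{waiting};
\item a large set $\T\subset\widehat\Omega^{\Lambda\cup J}$.
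\end{itemize}
We require that, for every $a\in\T$ and every waiting $\lambda$,
\begin{equation}\label{cover}
g(a_\lambda,a_{\kappa\lambda})>\sigma(a_{\kappa\lambda}).
\end{equation}
We also require that the equalities and inequalities among the numbers
\begin{equation}\label{numbers}
\sigma(a_i),\quad f(a_i,a_{i'}),\quad g(a_i,a_{i'})\qquad(i,i'\in\Lambda\cup J)
\end{equation}
do not depend on $a\in\T$. This can always be achieved by shrinking.

Put $\PP_a=|\Lambda|^{-1}\sum_{\lambda\in\Lambda}\delta_{a_\lambda}$, regarded as a probability on $\Omega$. Let $q\in(0,T]$ be rational and $U$ elementary. The pair $(q,U)$ is a \emph{test} if each $U(a_\lambda)$ is constant on $\T$, and if $\EE_{\PP_a}[U|\F^\circ_{q-}]=0$ for all $a\in\T$.

Define two equivalence relations on $\widehat\Omega$, the second finer than the first:
\[
a\sim b\iff\sigma(a)=\sigma(b)\le f(a,b),\qquad a\approx b\iff\sigma(a)=\sigma(b)<f(a,b).
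\]
They induce relations on $J$ which do not depend on $a\in\T$. Attach to each $\sim$-class of $J$ the multiset of the sizes of its $\approx$-classes. The \emph{height} of the configuration is the multiset of these multisets.

A finite multiset decreases when one element is replaced by finitely many smaller ones, possibly none. Over a well-founded order, this order is well-founded \cite{DM}. Applying this twice, we see that heights cannot decrease forever.

\begin{Lemma}\label{surgery}
Let $(\Lambda,J,\kappa,\T)$ be a configuration with $J\ne\emptyset$. Let $n\ge1$ and $\Xi=\{0,1\}^n$. There is a configuration $(\Lambda\times\Xi,J',\kappa',\T')$ of smaller height, and there is a set of waiting leaves of $\Lambda$, called served, such that $(\lambda,x)$ is waiting exactly when $\lambda$ is waiting and not served. Moreover every $a'\in\T'$ has the following properties.
\begin{enumerate}
\item Each $a'_{\lambda,x}$ is the $\lambda$-coordinate of an element of $\T$.
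\item $\EE_{\PP_{a'}}[U|\F^\circ_{q-}]=0$ for every test $(q,U)$ of the given configuration. So tests remain tests.
\item For each served $\lambda$, $(a'_{\lambda,x})_{x\in\Xi}$ is a witness.
\item In the tree case, for each served $\lambda$, there are an elementary grid martingale $M$ under $\PP_{a'}$ and an elementary strategy $H$ such that $\EE_{\PP_{a'}}M_p^2\le1/n$ and $H\centerdot M=1$ at every $a'_{\lambda,x}$.
\end{enumerate}
\end{Lemma}

\textbf{Proof.} Choose a pivot $j$ with the largest mark. After shrinking, there is an interval $I=(r,r')$ with rational ends such that, on $\T$, $\sigma(a_j)\in I$ and each number (\ref{numbers}) either equals $\sigma(a_j)$ or lies outside $[r,r']$.

There are countably many choices of $J'$, of $\kappa'$, of the served set and of the order of the numbers (\ref{numbers}). For each choice, the tuples $a'$ satisfying (\ref{cover}) and properties 1--4 form an analytic set. By Lemma \ref{large}(2), it suffices to fix a negligible $Z$ and to construct one such tuple, of smaller height, which avoids $Z$.

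\medskip\noindent\emph{Step 1: splitting the pivot.}
Lemma \ref{large}(3) gives elements $a^x\in\T$ avoiding $Z$ such that $(a^x_j)_x$ is a witness located in $I$, of an order as large as we please. We pass to a smaller witness which is of one of three types.
\begin{itemize}
\item \emph{Early}: all the marks $\sigma(a^x_j)$ are smaller than all the times $f(a^y_j,a^z_j)$, $y\ne z$.
\item \emph{Star}: all these marks and times are equal.
\item \emph{Scattered}: the $a^x_j$ are pairwise inequivalent for $\sim$.
\end{itemize}
For cliques, apply Lemma \ref{ramsey}(a) to $\sim$ and to $\approx$. For trees, apply (b) to $\sigma$. This gives either the early type, or the scattered type with the additional property $\sigma(a^x_j)>f(a^x_j,a^y_j)$ for $x\ne y$.

For the early and star types put
\[
t^*=\min_{x\ne y}f(a^x_j,a^y_j),\qquad D=\{i\in\Lambda\cup J:f(a_i,a_j)>\sigma(a_j)\}.
\]
For the scattered type put
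\[
t^*=r,\qquad D=\{i\in\Lambda\cup J:f(a_i,a_j)\ge\sigma(a_j)\}.
\]
In the first two types, $f(a_i,a_j)>r'$ for $i\in D$. In the third, $f(a_i,a_j)<r$ for $i\notin D$. By (\ref{ultra}), in all types,
\begin{equation}\label{sep}
f(a^x_i,a^y_i)\ge t^*,\qquad f(a^x_i,a^x_{i'})\le t^*\qquad(i\in D,\ i'\notin D).
\end{equation}
In the tree case, for $i\in D$, $f(a^x_i,a^x_j)$ exceeds the node times on the branch $x$. For $i\notin D$ it is smaller than the root time. Hence, in that case,
\begin{equation}\label{shape}
\begin{array}{ll}
f(a^x_i,a^y_{i'})=t_{x\wedge y}&(i,i'\in D,\ x\ne y),\\
f(a^x_i,a^y_{i'})<t_\emptyset&(i\in D,\ i'\notin D).
\end{array}
\end{equation}

Keep $t^*$ fixed. For each leaf $\lambda\in D$, apply Lemma \ref{ramsey}(a) to the two equivalence relations $g(a^x_\lambda,a^y_\lambda)\ge t^*$ and $f(a^x_\lambda,a^y_\lambda)\ge T$. The type and the relations (\ref{sep}) and (\ref{shape}) pass to smaller witnesses. We end with a witness of order $n$, indexed by $\Xi$, and we write $0$ for the null word.

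In the star type we also arrange that $a^x_j\not\approx a^0_i$ for all $x\ne0$ and $i\in J$. This is possible because the $a^x_j$ are pairwise inequivalent for $\approx$. Once $a^0$ is chosen in a larger clique, at most $|J|$ indices have to be discarded.

\medskip\noindent\emph{Step 2: the new pivots.}
Put $J^*=\emptyset$ in the early type. Otherwise put
\[
J^*=\{i\in J\cap D:\ i\ne j,\ \sigma(a_i)=\sigma(a_j)\}.
\]
The new pivots are the $a^x_i$ for $i\in J^*$ and $x\in\Xi$, and the $a^0_i$ for the other $i\in J\setminus\{j\}$.

In the early type one pivot disappears, so the height decreases.

In the star type, $J^*\cup\{j\}$ is the $\approx$-class of $j$. It is replaced, within its $\sim$-class, by copies of $J^*$. The copies are $\approx$-inequivalent to each other and, by the last precaution of Step 1, to the other pivots. The height decreases.

In the scattered type, $J^*\cup\{j\}$ is the $\sim$-class of $j$. It is replaced by mutually $\sim$-inequivalent copies of $J^*$, each with the $\approx$-classes of $J^*$. Any other pivot satisfies $\sigma(a^0_i)<r$ or $f(a^0_i,a^x_j)<r$, so it is equivalent to none of them. Again the height decreases.

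\medskip\noindent\emph{Step 3: the new leaves.}
Put $a'_{\lambda,x}=a^0_\lambda$ for $\lambda\notin D$. Put $a'_{\lambda,x}=a^x_\lambda$ for $\lambda\in D$, except in the last subcase below. Let $\lambda$ be waiting and $i=\kappa\lambda$.
\begin{itemize}
\item Suppose $i=j$. Then $g(a_\lambda,a_j)>r'$ by (\ref{cover}). So $\lambda\in D$, and $f,g$ take the same values on $(a^x_\lambda)_x$ as on $(a^x_j)_x$. We serve $\lambda$.
\item Suppose $\lambda\notin D$, so that $i\ne j$. Each $(\lambda,x)$ waits with the pivot $a^0_i$.
\item Suppose $\lambda\in D$ and $i\in J^*$. Then $(\lambda,x)$ waits with the pivot $a^x_i$.
\end{itemize}
There remains the case $\lambda\in D$, $i\notin J^*\cup\{j\}$. We claim that $\sigma(a^0_i)<t^*$. In the early type, this holds because $j$ has the largest mark. In the other types, $\sigma(a_i)=\sigma(a_j)$ would give $i\in D$ by (\ref{cover}) and (\ref{ultra}), hence $i\in J^*$. So $\sigma(a_i)<r\le t^*$.

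Step 1 leaves three possibilities, each valid for all $x\ne y$.
\begin{itemize}
\item $g(a^x_\lambda,a^y_\lambda)\ge t^*$. Then $g(a^x_\lambda,a^0_i)>\sigma(a^0_i)$ by (\ref{ultra}). Each $(\lambda,x)$ waits with the pivot $a^0_i$.
\item $g(a^x_\lambda,a^y_\lambda)<t^*$ and $f(a^x_\lambda,a^y_\lambda)<T$. Then $(a^x_\lambda)_x$ is a clique by (\ref{sep}), and a tree in the tree case by (\ref{shape}). We serve $\lambda$.
\item $g(a^x_\lambda,a^y_\lambda)<t^*$ and $f(a^x_\lambda,a^y_\lambda)\ge T$. This does not occur in the tree case. We put $a'_{\lambda,x}=a^0_\lambda$, and let $(\lambda,x)$ wait with the pivot $a^0_i$.
\end{itemize}
The tuple $a'$ avoids $Z$ and satisfies (\ref{cover}) and properties 1 and 3.

\medskip\noindent\emph{Step 4: the tests.}
Let $(q,U)$ be a test, and let $[\,\cdot\,]$ denote the $\F^\circ_{q-}$-atom. Put
\[
\mu^x=\sum_{\lambda\in\Lambda\cap D}U(a^x_\lambda)\delta_{[a^x_\lambda]},\qquad
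\nu^x=\sum_{\lambda\in\Lambda\setminus D}U(a^x_\lambda)\delta_{[a^x_\lambda]} .
\]
We know that $\mu^x+\nu^x=0$, and that $U(a^x_\lambda)$ does not depend on $x$. The exception in Step 3 changes no atom, since $q\le T$. So we must show that $\sum_x(\mu^x+\nu^0)=0$.

If $q\le t^*$, then $\mu^x=\mu^0$ by (\ref{sep}). If $q>t^*$, then (\ref{sep}) shows that $\mu^x$ and $\nu^x$ have disjoint supports, so both vanish. This proves property 2.

\medskip\noindent\emph{Step 5: the martingale.}
In the tree case, let $\lambda$ be served, and take a grid as in Lemma \ref{foresight} for its witness. With the notation (\ref{toss}), put $M_k=m_k(x)/n$ at $a'_{\lambda',x}$ for the leaves $\lambda'\in D$, and $M_k=0$ at the other new leaves. By (\ref{shape}), $M_k$ depends only on the $\F_{[k]}$-atom.

Suppose that $\lambda'\in D$ and that $q_k\le t_u<q_{k+1}$ for a prefix $u$ of $x$. The $\F_{[k]}$-atom of $a'_{\lambda',x}$ then contains $a'_{\lambda',y}$ for every $y$ extending $u$. The values of $\Delta_kM$ at these points have sum zero. At the remaining leaves $\Delta_kM=0$. So $M$ is a grid martingale under $\PP_{a'}$.

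We have $\EE M_p^2\le1/n$, and $\sum|\Delta_kM|=1$ on the witness. Lemma \ref{foresight} gives property 4. \ok

\subsection{Proof of the main theorem}

\textbf{Sufficiency.} Let $\Omega$ be a union of Borel sets $A_i$, $i\ge1$, of finite depth. We may take them disjoint. If $\PP(A_i)>0$, a $(\PP,\FF)$ semimartingale is an $\FF$ semimartingale under $\PP(\cdot|A_i)$. By Lemma \ref{drift} it is a $\GG$ semimartingale under this probability on $[0,t]$, $t<T$. By mixing, it is one under $\PP$.

If the nonempty sets $A_i$ have finite width, take $\eta_T=\sum_i2^{-i}w_T(A_i)^{-2}\ind_{A_i}$. Lemma \ref{wealth} gives $\EE_\PP[\eta_TW]\le1$, and hence viability.

\medskip\noindent\textbf{The third assertion.} Without leaks, use (\ref{zero}). Given a leak, put mass $1/2$ on each of its points. The martingale which jumps by $+1$ on one and by $-1$ on the other, at time $f$, has its jump known in $\GG$ at any time of $(g,f)$.

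\medskip\noindent\textbf{Necessity.} Suppose that, for some $T$, $\Omega$ is not a countable union of Borel sets of finite depth (tree case) or of finite width (clique case). By Lemma \ref{large}(1), $\widehat\Omega$ is large. Start with one leaf and no pivot.

Whenever there is no pivot, we open a \emph{round}: each leaf receives a pivot equal to itself, and waits with it. Condition (\ref{cover}) holds because $g(a_\lambda,a_\lambda)=\infty$. We then apply Lemma \ref{surgery} until no pivot is left. This takes finitely many steps, since the height decreases. At that moment no leaf is waiting, so every leaf descends from one which was served during the round.

Number all the applications of the lemma by $m=1,2,\dots$. Let $\ell_m$ be the number of leaves before step $m$, and use $n_m=16^m\ell_m^2$. After step $m$ the leaves form the set $\Xi_1\times\dots\times\Xi_m$. To each leaf $\lambda$ served at step $m$ we attach elementary functions.
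\begin{itemize}
\item In the tree case, they are the $M^{m,\lambda}$ and $H^{m,\lambda}$ of property 4.
\item In the clique case, they are the $\theta$ and $R$ of the grid wealth $W^{m,\lambda}$ of Lemma \ref{foresight}(2). The witness has mass at least $1/\ell_m$. Its points lie in distinct $\F^\circ_{T-}$-atoms, and at most $4^m\ell_m^2$ of these have mass larger than $4^{-m}\ell_m^{-2}$. So $W^{m,\lambda}\ge4^m\ell_m$ at $a'_{\lambda,x}$, except for a proportion at most $4^{-m}$ of the $x\in\Xi_m$.
\end{itemize}
There are countably many grids and elementary functions. Before the next step, we shrink the family so that these objects, and their values at every leaf, are the same throughout it. The pairs $(q_k,\Delta_kM^{m,\lambda})$, or $(q_k,R_{k,i}-1)$, are now tests, and they remain so forever. We shrink once more, so that the scenarios of each leaf range over a set of diameter at most $2^{-m}$. Call the result $\T_m$.

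Choose $a^{(m)}\in\T_m$. For $z\in\prod_m\Xi_m$, property 1 shows that the scenarios of $a^{(m)}_{z_1\dots z_m}$ form a Cauchy sequence. Let $\pi(z)$ be its limit. Let $\PP$ be the image under $\pi$ of the product of the uniform probabilities.

Elementary functions are continuous. So, for a test $(q,U)$ and $B\in\mathcal R\cap\F^\circ_{q-}$,
\[
\EE_\PP[U\ind_B]=\lim_m\EE_{\PP_{a^{(m)}}}[U\ind_B]=0 .
\]
Hence the $M^{m,\lambda}$ are grid martingales, and the $W^{m,\lambda}$ are grid wealths, under $\PP$. By continuity again, each function attached at step $m$ takes at $\pi(z)$ the value fixed at the leaf $z_1\dots z_m$. Finally, for every $z$, the leaf $z_1\dots z_{m-1}$ is served at step $m$ for infinitely many $m$.

In the tree case,
\[
\sum_{m,\lambda}\|M^{m,\lambda}_p\|_2\le\sum_m\ell_mn_m^{-1/2}<\infty,
\]
while almost surely infinitely many of the gains $H^{m,\lambda}\centerdot M^{m,\lambda}$ equal $1$. Under $(H')$, a gain $H\centerdot M$ is the integral of the $\GG$ predictable process $\sum_kH_k\ind_{[q_k,q_{k+1})}$ against $\EE[M_p|\F_t]$. This contradicts Lemma \ref{cons}. So $(H')$ fails under $\PP$.

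In the clique case, the Borel--Cantelli lemma shows that almost surely $\max_\lambda W^{m,\lambda}\ge4^m\ell_m$ for infinitely many $m$. The partial sums of
\[
\sum_m2^{-m}\ell_m^{-1}\sum_\lambda W^{m,\lambda}
\]
therefore tend to infinity. Their coefficients have sum at most one. By convexity and Lemma \ref{grid}, they are dominated by elements of the closure of $\W_T(\PP)$. So this set is unbounded in probability. Theorem \ref{main} follows. \ok

\subsection{Proofs of the corollaries}

\textbf{Proof of Corollary \ref{cont}.} Finite width implies finite depth, so the price $S$ is a $\GG$ semimartingale. Let $Y$ be its deflator. For every constant vector $h$, $Y\mathcal E({}^\top\!h\centerdot S)$ is a fund. Hence $Y_t\mathcal E({}^\top\!H\centerdot S)_t\in\W_T(\PP)$ for $t<T$, whenever $H$ is a simple $\GG$ predictable process with finitely many values.

By approximation and Fatou's lemma, $\EE[\eta_TY_t\mathcal E({}^\top\!H\centerdot S)_t]\le1$ for every $S$-integrable $\GG$ predictable $H$. If $V\ge0$ is a wealth process with $V_0=1$, then $(1+V)/2$ is such an exponential. So $\EE[\eta_TY_tV_t]\le2$, which gives \texttt{NUPBR}. \ok

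\medskip\noindent
\textbf{Proof of Corollary \ref{converse}.} By Theorem \ref{main}, it suffices to work on a Borel set $A$ with $d_T(A)=d<\infty$. Put $K=2^{d+1}$. For rationals $0<s<t\le T$, let $B_{s,t}$ be the analytic set of the $\omega$ whose $\F^\circ_{t-}$-atom contains $K$ points of $A$ lying in distinct $\G^\circ_{s-}$-atoms. We first show that $\PP(B_{s,t})=0$.

Consider the expansion $\GG'$ of $\FF$ which reveals $\F^\circ_{t-}$ at time $s$. Its leaks are the pairs with $s<f<t$. Suppose that $B_{s,t}$ contains a tree of depth $d+1$ for $\GG'$. Replace each of its $K$ points by a point of $A$ in the same $\F^\circ_{t-}$-atom, choosing distinct $\G^\circ_{s-}$-atoms one at a time. This gives a tree of depth $d+1$ for $\GG$ in $A$, which is impossible.

So, if $\PP(B_{s,t})>0$, Lemma \ref{drift} applies to $\GG'$ under $\PP(\cdot|B_{s,t})$. The given continuous local martingale is then a $\GG'$ semimartingale on $[0,t']$, for $s<t'<t$. Its path on $[s,t']$ is known at time $s$, so it has finite variation there. This contradicts the growth of its bracket.

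1. We may suppose that $\xi$ takes its values in $[0,1]$. For rational $t\in(0,T]$, the random measure $\PP(\xi\in\cdot\,,A\,|\F^\circ_{t-})$ is almost surely carried by fewer than $K$ points. As $t\downarrow0$ it converges weakly to $\PP(\xi\in\cdot\,,A\,|\F_0)$, which inherits this property.

2. For rational $u\in(0,T]$ put
\[
\Theta_u(\omega)=\{\tau(\omega'):\ \omega'\in A,\ f(\omega,\omega')\ge u,\ \tau(\omega')<u\}.
\]
Almost surely, all these sets have fewer than $K$ elements. Let $\vartheta^i_u$ be the $i$-th smallest element, or $0$ if there is none. It is $\F_u$-measurable, because analytic unions of $\F^\circ_{u-}$-atoms belong to the completion of $\F^\circ_{u-}$.

On $A\cap\{\tau<T\}$, the position of $\tau$ in $\Theta_u$ is bounded and nonincreasing in $u>\tau$. So it has a constant value $i$ for $u\in(\tau,q]$, for some rational $q\in(\tau,T]$. For fixed $i$ and $q$, consider the adapted right-continuous process
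\[
\beta_t=\inf_{t'>t}\ \sup\{\vartheta^i_u:\ 0<u\le t'\wedge q\}.
\]
On the corresponding event, $\beta_t=\tau$ for all $t\ge\tau$. There, $\tau$ is the end of the optional set $\{t:\beta_t=t\}$. Countably many choices of $T,A,i,q$, together with the constant time $\infty$, give the honest times required. \ok

\end{document}
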